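\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tX}{\widetilde X}
\newcommand{\ind}{\mathbf 1}

\title{SUBSET SELECTION BEYOND MAXIMUM VOLUME:\\
A SMOOTHED GOREINOV--TYRTYSHNIKOV--ZAMARASHKIN THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the selection of $n$ columns from a real $n\times m$ matrix with orthonormal rows so that the resulting square matrix has a small inverse. Maximum volume, greedy and volume sampling methods bound the squared spectral norm of the inverse by about $n(m-n)$. Goreinov, Tyrtyshnikov and Zamarashkin conjectured in 1997 that $m$ is always attainable. We prove that the conjectured order is attained after a small random perturbation of an \emph{arbitrary} input. If $m\ge 2n$ and Gaussian noise of relative size $\sigma$ is added, then with high probability some square submatrix has an inverse of squared spectral norm $O(m/\sigma^6)$ and squared Frobenius norm $O(m\sqrt n/\sigma^4)$. For fixed $\sigma$ and $m=O(n)$ both orders are optimal. In particular, the conjecture holds up to an absolute constant for almost all matrices of large rank and corank. We also show that examining $e^{O(g^2)}$ random subsets gains a factor of order $g^2$, for every $g$ up to order $\sqrt n$, and that no non-adaptive search does better. The conjecture for worst-case inputs remains open.
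\end{abstract}

\noindent\textbf{Key words.} Subset selection, maximum volume, smoothed analysis, smallest singular value, low-rank approximation.

\smallskip
\noindent\textbf{AMS subject classifications.} 15B52, 15A18, 65F55, 90C27

\section{Introduction}

Given a matrix with more columns than rows, we would like to keep only a basis of columns and remain as far from singularity as possible. This is the case without oversampling of the subset selection problem of Avron and Boutsidis~\cite{AB13}.

\begin{problem}[Square Subset Selection]\label{prob}
Let $X\in\R^{n\times m}$ have rank $n<m$, and let $\xi=2$ or $\xi=\F$. Find a set $S\subseteq[m]$ of cardinality $n$ that minimizes $\|X_S^{-1}\|_\xi$, where $X_S$ consists of the columns of $X$ indexed by $S$.
\end{problem}

The central case is that of orthonormal rows. There the optimum controls rank-revealing factorizations~\cite{GE96} and column and skeleton approximations~\cite{GTZ97}. The known algorithms guarantee
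\begin{equation}\label{eq:classical}
\|X_S^{-1}\|_2^2\le n(m-n)+1,\qquad \|X_S^{-1}\|_\F^2\le n(m-n+1).
\end{equation}
The known spectral lower bound is only $m$, and closing such gaps is one of the open problems of~\cite{AB13}. The expected answer is the following.

\begin{conjecture}[Goreinov, Tyrtyshnikov and Zamarashkin~\cite{GTZ97}]\label{conj}
If $X\in\R^{n\times m}$ has orthonormal rows, then $\|X_S^{-1}\|_2^2\le m$ for some $S$.
\end{conjecture}

The conjecture is open for $3\le n\le m-3$~\cite{Sun26}. When $m=2n$, no general bound of order $m^{2-\varepsilon}$ is known, and we are not aware of a published one even for a uniformly random $X$. We show that the factor of order $n$ between \eqref{eq:classical} and the conjecture disappears when the input is slightly perturbed at random.

\subsection{Our contributions}

We use the model of smoothed analysis~\cite{SST06}. An adversary chooses any $X\in\R^{n\times m}$ with $\|X\|_2\le1$, and the input is
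\begin{equation}\label{eq:model}
\tX=X+\frac{\sigma}{\sqrt m}\,G_0,\qquad 0<\sigma\le1,
\end{equation}
where $G_0$ has independent $N(0,1)$ entries. The perturbation has spectral norm of order $\sigma$. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|l|}
\hline
 & \textbf{Input} & \textbf{Spectral, squared} & \textbf{Frobenius, squared} & \textbf{Operations}\\
\hline\hline
\multicolumn{5}{|l|}{\emph{Earlier work}}\\ \hline
Greedy removal \cite{AB13} & worst case & $n(m-n)+1$ & $n(m-n+1)$ & polynomial\\
Conjecture~\ref{conj} (open) & worst case & $m$ & -- & --\\
\hline\hline
\multicolumn{5}{|l|}{\emph{This paper}}\\ \hline
Theorem~\ref{thm:main} & smoothed & $O(mn/(\sigma^2g^2))$ & $O(mn/(\sigma^2g))$ & $e^{O(g^2)}\,\mathrm{poly}(m)$\\
Corollary~\ref{cor:main} & smoothed & $O(m/\sigma^6)$ & $O(m\sqrt n/\sigma^4)$ & $e^{O(\sigma^4n)}\,\mathrm{poly}(m)$\\
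Corollary~\ref{cor:haar} & uniform & $\Theta(m)$ & $\Theta(m\sqrt n)$ & $e^{O(n)}$\\
\hline
\end{tabular}
\caption{Bounds on the inverse of the selected submatrix. The new bounds assume $m\ge2n$, and the last line assumes $m=O(n)$. The parameter $g$ ranges up to $c\sigma^2\sqrt n$.}
\label{tab}
\end{table}

\subsubsection{Algorithms}
Our main result is Theorem~\ref{thm:main}. It analyzes an algorithm that keeps the best of $e^{O(g^2)}$ uniformly random subsets. For $m\ge2n$ and the largest admissible $g$, it yields with high probability a set with
\[
\|\tX_S^{-1}\|_2^2\le \frac{Cm}{\sigma^6},\qquad \|\tX_S^{-1}\|_\F^2\le\frac{Cm\sqrt n}{\sigma^4}.
\]
For fixed $\sigma$ this improves \eqref{eq:classical} by factors of order $n$ and $\sqrt n$. The spectral improvement remains polynomial for $\sigma\ge n^{-1/6+\varepsilon}$. Nothing is assumed about the coherence, sparsity or rank of $X$.

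The difficulty is that good subsets are exponentially rare. For a fixed $S$, Gaussian noise typically guarantees only a smallest singular value that is $\sqrt n$ times too small. Our proof has three steps.
\begin{enumerate}
\item We expose almost all of the noise. For most $S$, a correction $P_S$ of rank $O(g)$ then removes the small singular values, and the remaining noise does not bring them back.
\item We show that the corrections of two random sets are nearly orthogonal, even though the sets may share half of their columns.
\item It follows that the remaining noise is close to noise in which one of the corrections has been planted. So one of the sets is in fact well conditioned.
\end{enumerate}

\subsubsection{Lower Bounds}
For a Gaussian input with $m=O(n)$, every subset has an inverse of squared spectral norm $\Omega(m)$ and squared Frobenius norm $\Omega(m\sqrt n)$. Moreover, a search that fixes its candidates in advance needs $e^{\Omega(g^2)}$ of them to gain a factor $g^2$. Both facts are short consequences of an estimate of Szarek~\cite{Sz91}; see Section~\ref{sec:lower}.

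\subsubsection{Applications}
Section~\ref{sec:app} determines the optimum of Problem~\ref{prob}, up to constants, for a uniformly random matrix with orthonormal rows and $2n\le m=O(n)$. In the language of low-stretch trees, the best basis of such a matrix has average stretch $\Theta(\sqrt n)$. We also derive a bound for column-based low-rank approximation.

\subsubsection{Limitations}
We do not prove Conjecture~\ref{conj}. Our input is perturbed, and our constant is not $1$. The constants are very large, so the results are asymptotic. The noise we need is also too strong to be removed afterwards, so we obtain no new worst-case upper bound.

\subsection{Related Work}

\subsubsection{Worst-case Bounds}
The spectral bound in \eqref{eq:classical} holds for submatrices of maximum volume~\cite{GTZ97}. Strong rank-revealing QR~\cite{GE96} attains it up to a constant. Greedy removal~\cite{HM07,AB13} attains both bounds. Interlacing polynomials~\cite{XX21} and recent selection methods~\cite{KO25} give improvements, but for exactly $n$ columns their bounds remain of order $n(m-n)$. If all $n\times n$ submatrices are nonsingular, volume sampling meets the Frobenius bound with equality in expectation~\cite{AB13}. So a perturbation does not improve that guarantee.

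\subsubsection{The Conjecture}
Sengupta and Pautov~\cite{SP26} proved Conjecture~\ref{conj} for $n=2$, and Sun~\cite{Sun26} gave a constructive proof. Duality gives the case $n=m-2$. Over $\mathbb C$ the constant $1$ already fails for $n=2$~\cite{Ne26}, and no bound $Cm$ holds in general; see~\cite{Sun26} and the reference given there. We work over $\R$.

\subsubsection{Random Matrices}
Sankar, Spielman and Teng~\cite{SST06} bounded the inverse of one perturbed square matrix. Applied to a fixed $\tX_S$, their result gives a squared spectral norm of order $mn/\sigma^2$. Our theorem shows that the freedom to choose $S$ removes the factor $n$ when $\sigma$ is fixed.

Several of our tools are borrowed. The second moment of a mixture of Gaussian shifts is a standard device in detection theory~\cite{IS03}. Combining a weak second moment bound with concentration is an idea of Frieze~\cite{Fr90}. We also use Gordon's comparison theorem~\cite{Go88}, the negative second moment identity~\cite{TV10}, and the comparison of Haar and Gaussian matrices by Jensen's inequality~\cite{Tr12}.

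\section{Preliminaries}\label{sec:pre}

\subsection{Basic Notation}
We write $[m]=\{1,\dots,m\}$ and $\langle A,B\rangle=\Tr(A\T B)$. The Euclidean norm of a vector is $|x|$. A \emph{Gaussian} matrix or vector has independent $N(0,1)$ entries. A \emph{random set} is a uniformly random subset of $[m]$ of cardinality $n$. The inverse of a singular matrix is given norm $+\infty$. The letters $c$ and $C$ denote positive absolute constants, which may change between statements.

\subsection{Counting Small Singular Values}
For a matrix $B$ with $n$ rows and for $\eta>0$, let
\[
\rho(B,\eta)=\eta^2\,\Tr\big((BB\T+\eta^2I)^{-1}\big).
\]
If $B$ is square with singular values $s_i$, then $\rho(B,\eta)=\sum_i\eta^2/(s_i^2+\eta^2)$. This is a smooth count of the singular values below $\eta$. By interlacing, deleting a column increases $\rho$ by an amount in $[0,1]$. Likewise, adding a matrix of rank $r$ to a square matrix changes $\rho$ by at most $r$.

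Let $B$ be square with columns $b_j$, and let $B_{-j}$ be $B$ without column $j$. The Schur complement formula gives
\begin{equation}\label{eq:col}
\rho(B,\eta)=\sum_j w_j,\qquad
w_j:=\eta^2\big((B\T B+\eta^2I)^{-1}\big)_{jj}
=\frac1{1+b_j\T(B_{-j}B_{-j}\T+\eta^2I)^{-1}b_j}.
\end{equation}
For a unit vector $y$, put $h=B\T y$ and $H=(B\T(I-yy\T)B+\eta^2I)^{-1}$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:row}
\eta^2\,y\T(BB\T+\eta^2I)^{-1}y=1-h\T(H^{-1}+hh\T)^{-1}h=\frac1{1+h\T Hh}.
\end{equation}

\subsection{Known Results}

\begin{lemma}[See~\cite{DS01}]\label{lem:conc}
Let $G\in\R^{n\times m}$ be Gaussian, $m\ge n$, and $u>0$. If $f$ is $1$-Lipschitz for the Frobenius norm, then each of the events $f(G)\ge\E f+u$ and $f(G)\le\E f-u$ has probability at most $e^{-u^2/2}$. The same bound holds for each of the events $\|G\|_2>\sqrt m+\sqrt n+u$ and $s_{\min}(G)<\sqrt m-\sqrt n-u$.
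\end{lemma}

\begin{lemma}[Gordon~\cite{Go88}, in the form of~\cite{TOH15}]\label{lem:gordon}
Let $\Gamma\in\R^{n\times n}$ and $u,v\in\R^n$ be independent and Gaussian. Let $\psi$ be continuous, and let $x,y$ range over the unit sphere. For every real $a$,
\[
\Pr\Big(\min_x\max_y\,[\,y\T\Gamma x+\psi(x,y)]<a\Big)\le
2\Pr\Big(\min_x\max_y\,[\,u\T y+v\T x+\psi(x,y)]\le a\Big).
\]
\end{lemma}

\begin{lemma}[Azuma's inequality; Hoeffding~\cite{Ho63}]\label{lem:sets}
Let $S$ be a random set.
\begin{enumerate}
\item If exchanging one element of $S$ changes $f(S)$ by at most $1$, then $\Pr(f(S)\le\E f-z)\le e^{-z^2/(2n)}$ for all $z>0$.
\item If $w_1,\dots,w_m\in[0,1]$ and $\mu=\E\sum_{j\notin S}w_j$, then $\Pr(\sum_{j\notin S}w_j\le\mu/2)\le e^{-\mu/8}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Szarek~\cite{Sz91}]\label{lem:szarek}
There are absolute constants $c_0,C_0>0$ with the following property. If $G\in\R^{n\times n}$ is Gaussian and $1\le\ell\le n/2$, then the $\ell$th smallest singular value of $G$ exceeds $C_0\ell/\sqrt n$ with probability at most $C_0e^{-c_0\ell^2}$.
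\end{lemma}

We also need two standard estimates, whose short proofs we include.

\begin{lemma}\label{lem:haar}
If $O$ is a Haar orthogonal $r\times r$ matrix, then $\E\,e^{\langle O,L\rangle}\le e^{3\|L\|_\F^2/(2r)}$ for every $L$.
\end{lemma}
\begin{proof}
Write a Gaussian $r\times r$ matrix as $G=O\,(G\T G)^{1/2}$. The factors are independent, $O$ is Haar distributed, and $\E(G\T G)^{1/2}=\mu I$ by invariance. The singular values of $G$ satisfy $\E\sum s_i^2=r^2$ and $\E\sum s_i^4=r^2(2r+1)\le3r^3$. H\"older's inequality gives $r\mu=\E\sum s_i\ge r^3/\sqrt{3r^3}$, so $\mu^2\ge r/3$. Since $O=\E[G\mid O]/\mu$, Jensen's inequality gives $\E e^{\langle O,L\rangle}\le\E e^{\langle G,L\rangle/\mu}=e^{\|L\|_\F^2/(2\mu^2)}$.
\end{proof}

\begin{lemma}\label{lem:wegner}
Let $B\in\R^{n\times n}$ be a fixed matrix plus a Gaussian matrix. Let $4\le g<n$ be an integer and $p=\lfloor g/4\rfloor$. Then $\big(\E\,\rho(B,g/\sqrt n)^p\big)^{1/p}\le3g$.
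\end{lemma}
\begin{proof}
Let $B_0$ consist of the first $n-g$ columns of $B$. Let $d_j$ be the distance from column $j$ of $B_0$ to the span of its other columns. Then
\[
\rho(B,g/\sqrt n)\le\rho(B_0,g/\sqrt n)\le g+\frac{g^2}n\Tr\big((B_0\T B_0)^{-1}\big)=g+\frac{g^2}n\sum_jd_j^{-2}.
\]
Given the other columns, $d_j^2$ is a noncentral $\chi^2$ variable with $g+1$ degrees of freedom. It stochastically dominates the central one, so $\E d_j^{-2p}\le\prod_{i=1}^p(g+1-2i)^{-1}\le(2/g)^p$. Minkowski's inequality finishes the proof.
\end{proof}

\section{Algorithms}\label{sec:alg}

\subsection{Randomized Selection}
The pseudo-code appears as Algorithm~\ref{alg}. Throughout, $\theta=2\cdot10^{-7}$. We have made no attempt to optimize constants.

\begin{algorithm}[t]
\textbf{Input:} $\tX\in\R^{n\times m}$ and an integer $g\ge4$.\\
\textbf{Output:} A set $S\subseteq[m]$ of cardinality $n$.
\begin{algorithmic}[1]
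\STATE $N\gets\lceil\exp(1360\,g^2/\theta)\rceil$.
\STATE Draw independent random sets $S_1,\dots,S_N$.
\RETURN the set $S_i$ that minimizes $\|\tX_{S_i}^{-1}\|_2^2+\|\tX_{S_i}^{-1}\|_\F^2/g$.
\end{algorithmic}
\caption{Random search for a well-conditioned basis (Theorem~\ref{thm:main}).}
\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds. Fix $X\in\R^{n\times m}$ with $m\ge2n$ and $\|X\|_2\le1$, and let $\tX$ be as in \eqref{eq:model}. Let $g$ be an integer with $4\le g\le c\sigma^2\sqrt n$. Algorithm~\ref{alg} examines $e^{O(g^2)}$ subsets and, with probability at least $1-8e^{-g/4}$, returns a set $S$ with
\[
\|\tX_S^{-1}\|_2^2\le C\,\frac{mn}{\sigma^2g^2}
\qquad\text{and}\qquad
\|\tX_S^{-1}\|_\F^2\le C\,\frac{mn}{\sigma^2g}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
For $X$ and $\tX$ as above, with probability at least $1-Ce^{-c\sigma^2\sqrt n}$ there is a set $S$ with
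\[
\|\tX_S^{-1}\|_2^2\le Cm/\sigma^6\qquad\text{and}\qquad\|\tX_S^{-1}\|_\F^2\le Cm\sqrt n/\sigma^4 .
\]
\end{corollary}
\begin{proof}
Take the largest $g$ allowed in Theorem~\ref{thm:main}. If no $g$ is allowed, the claim is vacuous for large $C$.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main} with $c=\theta^2/10^6$. Put
\begin{equation}\label{eq:param}
b=\frac g{\sqrt n},\qquad \tau^2=\frac{\theta b^2}g,\qquad K^2=\frac{40}{\sigma^2},\qquad
z_i=3\cdot2^i\sqrt n,\qquad \eta_i^2=\frac{12K^2z_i^2}n\quad(i\ge0).
\end{equation}
The hypotheses imply $\tau\le b\le1\le\eta_0$ and $\sqrt n\ge4/c$.

We split the noise into two layers. Let $G$ and $\Gamma$ be independent Gaussian $n\times m$ matrices, and put
\[
A=\frac{\sqrt{m(1+\tau^2)}}\sigma\,X,\qquad M=A+G,\qquad Y=M+\tau\Gamma .
\]
Then $\tX$ has the same distribution as $\sigma Y/\sqrt{m(1+\tau^2)}$. We identify the two, so that
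\begin{equation}\label{eq:scale}
\|\tX_S^{-1}\|_\xi^2\le\frac{2m}{\sigma^2}\,\|Y_S^{-1}\|_\xi^2,\qquad\xi=2,\F .
\end{equation}

\subsection{Good Sets}
Given $M$, we call a set $S$ of cardinality $n$ \emph{good} if
\begin{align}
\rho(M_S,b)+\E_\Gamma\,\rho(M_S+\tau\Gamma_S,b)&\le170g,\label{eq:G1}\\
\rho(M_S,\eta_i)&\ge z_i\quad\text{for every $i\ge0$ with $z_i\le n/4$.}\label{eq:G2}
\end{align}
The first condition says that few singular values need correcting. The second says that many singular values are fairly small. We will use it to show that the corresponding singular vectors are delocalized.

\begin{lemma}\label{lem:good}
With probability at least $1-e^{-m/2}-e^{-\lfloor g/4\rfloor}$ over $M$, a fraction at least $0.88$ of all sets are good.
\end{lemma}
\begin{proof}
Let $\Psi$ be the average over all $S$ of the left side of \eqref{eq:G1}, and let $p=\lfloor g/4\rfloor$. Lemma~\ref{lem:wegner} applies to $M_S$, and to $M_S+\tau\Gamma_S$ for every fixed $\Gamma$. By Minkowski's inequality, $(\E\Psi^p)^{1/p}\le6g$. Hence $\Psi\le17g$ with probability at least $1-e^{-p}$. In that case \eqref{eq:G1} holds for a fraction at least $0.9$ of the sets.

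By Lemma~\ref{lem:conc}, with probability at least $1-e^{-m/2}$ we have
\[
\|M\|_2^2\le\big(\sqrt{2m}/\sigma+3\sqrt m\big)^2\le K^2m/2 .
\]
Fix such an $M$ and an index $i$ with $z_i\le n/4$. Write $z=z_i$ and $\eta=\eta_i$. Let $S$ be a random set and $\bar\rho=\E_S\,\rho(M_S,\eta)$.

Choose $j$ uniformly from $S$, and put $T=S\setminus\{j\}$ and $R_T=(M_TM_T\T+\eta^2I)^{-1}$. Let $q=m_j\T R_Tm_j$, where $m_j$ is column $j$ of $M$. Then
\[
\E q\overset{(a)}\le\E\,\frac{\Tr(MM\T R_T)}{m-n+1}
\overset{(b)}\le K^2\,\E\Tr R_T
\overset{(c)}\le\frac{K^2(\bar\rho+1)}{\eta^2}.
\]
Step $(a)$ holds because, given $T$, the index $j$ is uniform on $[m]\setminus T$. Step $(b)$ uses $m-n+1\ge m/2$. Step $(c)$ holds because deleting a column increases $\rho$ by at most $1$.

By \eqref{eq:col} and Jensen's inequality, $\bar\rho\ge n/(1+\E q)$. Therefore
\[
\bar\rho\,\eta^2+K^2\bar\rho\,(\bar\rho+1)\ge n\eta^2 .
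\]
If $\bar\rho<2z$, the left side is less than $n\eta^2/2+6K^2z^2=n\eta^2$, a contradiction. So $\bar\rho\ge2z$.

Exchanging one element of $S$ changes $\rho(M_S,\eta)$ by at most $1$. By Lemma~\ref{lem:sets}, the fraction of sets that violate \eqref{eq:G2} is thus at most $\sum_{i\ge0}e^{-z_i^2/(2n)}<0.02$.
\end{proof}

\subsection{Low-rank Corrections}
Let $r_S$ be the number of singular values of $M_S$ that are at most $b$. Let $U_S\in\R^{n\times r_S}$ and $V_S\in\R^{m\times r_S}$ contain the corresponding left and right singular vectors, the latter extended by zeros outside $S$. For an orthogonal matrix $O$ of order $r_S$, define the \emph{correction}
\[
P_{S,O}=2b\,U_S\,O\,V_S\T\in\R^{n\times m}.
\]
It is zero if $r_S=0$. If $S$ is good, then $r_S\le2\rho(M_S,b)\le340g$, and so
\begin{equation}\label{eq:cost}
\|P_{S,O}\|_\F^2/\tau^2=4g\,r_S/\theta\le1360\,g^2/\theta\le\ln N .
\end{equation}

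The second layer of noise has norm about $\tau\sqrt n$, which is much larger than $b$. The next lemma shows that it nevertheless preserves the effect of the correction.

\begin{lemma}\label{lem:repair}
Fix $M$, a good set $S$, and $O$. With probability at least $0.84$ over $\Gamma$, the matrix $B=(M+P_{S,O}+\tau\Gamma)_S$ satisfies
\begin{equation}\label{eq:target}
\|B^{-1}\|_2\le2/b\qquad\text{and}\qquad\|B^{-1}\|_\F^2\le10200\,g/b^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $D=(M+P_{S,O})_S$. In the singular bases of $M_S$, the correction replaces a diagonal block $\Sigma$ with $\|\Sigma\|_2\le b$ by $\Sigma+2bO$. The singular values of the new block are at least $b$, and the other singular values are unchanged. Hence
\[
\|D^{-1}\|_2\le1/b,\qquad
\tau^2\|D^{-1}\|_\F^2\le\frac{2\tau^2\rho(M_S,b)}{b^2}\le340\,\theta\le10^{-4}.
\]
Lemma~\ref{lem:gordon} with $\psi(x,y)=y\T Dx/\tau$ gives
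\[
\Pr\big(s_{\min}(B)<b/2\big)\le2\Pr\Big(\min_{|x|=1}\big[\,|Dx+\tau u|+\tau v\T x\,\big]\le b/2\Big).
\]
Put $x_0=-\tau D^{-1}u$. Each of $|x_0|$, $\tau|(D^{-1})\T v|$ and $|v\T x_0|$ has second moment $\tau^2\|D^{-1}\|_\F^2$. So all three are at most $0.1$ with probability at least $0.97$. In that case, for every unit vector $x$,
\begin{align*}
|Dx+\tau u|+\tau v\T x
&=|D(x-x_0)|+\tau\big((D^{-1})\T v\big)\T D(x-x_0)+\tau v\T x_0\\
&\ge0.9\,|D(x-x_0)|-0.1\tau\ \ge\ 0.81b-0.1b\ >\ b/2 .
\end{align*}
Thus $s_{\min}(B)\ge b/2$ with probability at least $0.94$.

By \eqref{eq:G1} and Markov's inequality, $\rho(M_S+\tau\Gamma_S,b)\le1700g$ with probability at least $0.9$. The correction has rank at most $340g$, so in that case $\rho(B,b)\le2040g$. For $s\ge b/2$ we have $s^{-2}\le5/(s^2+b^2)$. When both events occur, we therefore get $\|B^{-1}\|_\F^2\le5\rho(B,b)/b^2\le10200\,g/b^2$.
\end{proof}

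\subsection{Near-orthogonality of the Corrections}
In this subsection $S$ and $S'$ are random sets, and $S$, $S'$ and $M$ are independent. The next lemma is the key estimate. It says that the bottom singular space of $M_{S'}$ nearly avoids any direction determined by $M_S$.

\begin{lemma}\label{lem:deloc}
Let $y$ be a unit vector that depends only on $S$, $M_S$ and independent auxiliary randomness. Put $\Delta=288K^2/n$. For every $i\ge0$,
\[
\Pr\big(S'\text{ is good and }|U_{S'}\T y|^2>\Delta z_i\big)\le2e^{-z_i/24}.
\]
\end{lemma}
\begin{proof}
If $z_i>n/4$, then $\Delta z_i>1$ and the event is empty. Otherwise write $z=z_i$, $\eta=\eta_i$, $B=M_{S'}$ and $J=S'\setminus S$. Define $w_j$ $(j\in S')$, $h$ and $H$ as in \eqref{eq:col} and \eqref{eq:row}. Since $\eta\ge b$, we have $U_{S'}U_{S'}\T\preceq2\eta^2(BB\T+\eta^2I)^{-1}$. So \eqref{eq:row} gives
\begin{equation}\label{eq:xi}
|U_{S'}\T y|^2\le\frac2{1+h\T Hh}.
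\end{equation}
We bound $h\T Hh$ from below in two steps.

First, condition on $S'$ and $M$, and suppose that $S'$ is good. The weights $w_j$ are then fixed, lie in $[0,1]$, and sum to at least $z$. Each $j\in S'$ lies outside $S$ with probability at least $1/2$. By Lemma~\ref{lem:sets}, $\sum_{j\in J}w_j\ge z/4$ except with probability $e^{-z/16}$. Since $H\succeq(B\T B+\eta^2I)^{-1}$, it follows that
\begin{equation}\label{eq:step1}
\Pr\big(S'\text{ is good and }\eta^2\Tr H_{JJ}<z/4\big)\le e^{-z/16},
\end{equation}
where $H_{JJ}$ is the principal submatrix on $J$.

Second, condition instead on $S$, $S'$, $M_S$, $y$ and $(I-yy\T)M_J$. This fixes $H$ and the coordinates of $h$ outside $J$. The noise $G_J$ is independent of $M_S$ and $y$, and its component along $y$ is independent of its other components. So $h_J=M_J\T y$ is conditionally a fixed vector plus a Gaussian vector. Hence
\[
\E\,e^{-\eta^2h\T Hh/2}\overset{(a)}\le\det(I+\eta^2H_{JJ})^{-1/2}
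\overset{(b)}\le e^{-\eta^2\Tr H_{JJ}/3}.
\]
Step $(a)$ is the Gaussian integral $\E e^{-|a+Lu|^2/2}\le\det(I+L\T L)^{-1/2}$, which holds for every fixed shift $a$. Step $(b)$ uses $0\preceq\eta^2H\preceq I$ and $\ln(1+x)\ge2x/3$ on $[0,1]$. By Markov's inequality,
\begin{equation}\label{eq:step2}
\Pr\big(\eta^2\Tr H_{JJ}\ge z/4\text{ and }\eta^2h\T Hh\le z/12\big)\le e^{z/24-z/12}=e^{-z/24}.
\end{equation}

If $S'$ is good and neither of the events in \eqref{eq:step1} and \eqref{eq:step2} occurs, then \eqref{eq:xi} gives $|U_{S'}\T y|^2\le24\eta^2/z=\Delta z$.
\end{proof}

For independent Haar matrices $O$ and $O'$, define
\[
W(S,S')=\ind[S\text{ and }S'\text{ are good}]\cdot\E_{O,O'}\exp\big(\langle P_{S,O},P_{S',O'}\rangle/\tau^2\big).
\]
By \eqref{eq:cost}, $W(S,S')\le N$ always. On average it is far smaller.

\begin{lemma}\label{lem:overlap}
$\E\,W(S,S')\le2e^g$, where the expectation is over $S$, $S'$ and $M$.
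\end{lemma}
\begin{proof}
Put $t=4b^2/\tau^2=4g/\theta$ and $\Lambda=3t^2/2$. Suppose that $r_S\ge1$. We have
\[
\langle P_{S,O},P_{S',O'}\rangle/\tau^2=t\,\langle O,L\rangle,\qquad L=U_S\T U_{S'}\,O'\,V_{S'}\T V_S,
\]
and $\|L\|_\F\le\|U_S\T U_{S'}\|_\F$. Let $y$ be a uniformly random column of $U_S$, and let $\zeta=|U_{S'}\T y|^2$. Then
\[
\E_{O,O'}\,e^{t\langle O,L\rangle}\overset{(a)}\le\exp\big(\Lambda\|U_S\T U_{S'}\|_\F^2/r_S\big)
=e^{\Lambda\E_y\zeta}\overset{(b)}\le\E_y\,e^{\Lambda\zeta}.
\]
Step $(a)$ is Lemma~\ref{lem:haar}, and step $(b)$ is Jensen's inequality. If $r_S=0$, the left side is $1$, and the final bound holds with any fixed unit vector $y$.

The assumption $g\le\theta^2\sigma^2\sqrt n/10^6$ gives
\[
\Lambda\Delta z_0=\frac{829440\,g^2}{\theta^2\sigma^2\sqrt n}\le g,
\qquad\text{and so}\qquad \Lambda\Delta\le\frac g{3\sqrt n}\le\frac1{96}.
\]
Split the range of $\zeta$ at the points $\Delta z_i$, and recall that $z_{i+1}=2z_i$. Lemma~\ref{lem:deloc} yields
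\[
\E\,W(S,S')\le e^{\Lambda\Delta z_0}+\sum_{i\ge0}e^{2\Lambda\Delta z_i}\cdot2e^{-z_i/24}
\le e^g+2\sum_{i\ge0}e^{-z_i/48}\le2e^g .
\]
The last step uses $z_0\ge12/c$.
\end{proof}

\subsection{Analysis of the Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first fix the first layer of noise and the list of sets. Consider the following two events:
\begin{enumerate}
\item at least half of $S_1,\dots,S_N$ are good;
\item $N^{-2}\sum_{i\ne j}W(S_i,S_j)\le e^{2g}$.
\end{enumerate}
By Lemma~\ref{lem:good} and Hoeffding's inequality, the first fails with probability at most $e^{-m/2}+e^{-\lfloor g/4\rfloor}+e^{-N/4}$. By Lemma~\ref{lem:overlap} and Markov's inequality, the second fails with probability at most $2e^{-g}$. Fix $M$ and $S_1,\dots,S_N$ for which both hold. Only $\Gamma$ remains random.

Let $\mathcal A$ be the closed set of all $\Gamma$ such that $B=(M+\tau\Gamma)_{S_i}$ satisfies \eqref{eq:target} for some $i$. We next show that $\mathcal A$ is not too unlikely. Define
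\[
Z(\Gamma)=\frac1N\sum_{i:\,S_i\text{ good}}\E_O\exp\Big(\frac{\langle P_{S_i,O},\Gamma\rangle}\tau-\frac{\|P_{S_i,O}\|_\F^2}{2\tau^2}\Big).
\]
Each exponential is the density of $\Gamma+P_{S_i,O}/\tau$ with respect to the law of $\Gamma$. So Lemma~\ref{lem:repair} and the first event give
\[
\E[Z\ind_{\mathcal A}]\ge0.84/2\ge0.4 .
\]
The Gaussian moment generating function, the bound $W\le N$ and the second event give
\[
\E Z^2=\frac1{N^2}\sum_{i,j}W(S_i,S_j)\le1+e^{2g}\le2e^{2g}.
\]
By the Cauchy--Schwarz inequality, $\Pr(\Gamma\in\mathcal A)\ge0.08\,e^{-2g}\ge e^{-3g}$.

We now amplify this probability. Let $f(\Gamma)$ be the Frobenius distance from $\Gamma$ to $\mathcal A$. It is $1$-Lipschitz and vanishes with probability at least $e^{-3g}$. Lemma~\ref{lem:conc} first gives $\E f\le\sqrt{6g}$. It then gives $f\le\sqrt{6g}+\sqrt{2g}\le4\sqrt g$ with probability at least $1-e^{-g}$.

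In that case, for some $i$ we have $Y_{S_i}=B+E$, where $B$ satisfies \eqref{eq:target} and
\[
\|E\|_2\le4\tau\sqrt g=4\sqrt\theta\,b\le b/4 .
\]
Thus $\|B^{-1}E\|_2\le1/2$. Since $Y_{S_i}^{-1}=(I+B^{-1}E)^{-1}B^{-1}$, we get $\|Y_{S_i}^{-1}\|_\xi\le2\|B^{-1}\|_\xi$ in both norms. By \eqref{eq:scale} and \eqref{eq:target},
\[
\|\tX_{S_i}^{-1}\|_2^2+\frac{\|\tX_{S_i}^{-1}\|_\F^2}g\le\frac{2m}{\sigma^2}\cdot\frac{4\,(4+10200)}{b^2}\le82000\,\frac{mn}{\sigma^2g^2}.
\]
The algorithm returns a set for which the left side is no larger, and both claimed bounds follow. The failure probabilities add up to at most $8e^{-g/4}$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that Theorem~\ref{thm:main} has the right dependence on $g$, and that Corollary~\ref{cor:main} has the right dependence on the dimensions when $m=O(n)$. The input is \eqref{eq:model} with $X=0$.

\begin{theorem}\label{thm:lower}
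Let $\tX=\sigma G_0/\sqrt m$, and let $S_1,\dots,S_N$ be sets of cardinality $n$ chosen independently of $G_0$. Let $\ell$ be an integer with $C\sqrt{\ln(2N)}\le\ell\le n/2$. With probability at least $1-Ce^{-c\ell^2}$, every $i$ satisfies
\[
\|\tX_{S_i}^{-1}\|_2^2\ge c\,\frac{mn}{\sigma^2\ell^2}\qquad\text{and}\qquad
\|\tX_{S_i}^{-1}\|_\F^2\ge c\,\frac{mn}{\sigma^2\ell}.
\]
In particular, fix $\alpha\ge2$ and let $2n\le m\le\alpha n$. With probability tending to $1$ as $n\to\infty$, every set $S$ satisfies $\|\tX_S^{-1}\|_2^2\ge c_\alpha m/\sigma^2$ and $\|\tX_S^{-1}\|_\F^2\ge c_\alpha m\sqrt n/\sigma^2$, where $c_\alpha>0$ depends only on $\alpha$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:szarek} to each $(G_0)_{S_i}$. Except with probability $NC_0e^{-c_0\ell^2}\le C_0e^{-c_0\ell^2/2}$, each of these matrices has $\ell$ singular values that are at most $C_0\ell/\sqrt n$. This gives both bounds. For the last statement, list all $\binom mn\le(e\alpha)^n$ sets and take $\ell=\lceil C'\sqrt{n\ln(e\alpha)}\,\rceil$ for a large absolute constant $C'$.
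\end{proof}

\section{Applications}\label{sec:app}

Conjecture~\ref{conj} concerns matrices with orthonormal rows, so we normalize the perturbed input. Let $Q=(\tX\tX\T)^{-1/2}\tX$. Then $Q_S^{-1}=\tX_S^{-1}(\tX\tX\T)^{1/2}$, and hence
\begin{equation}\label{eq:orth}
s_{\min}(\tX)\,\|\tX_S^{-1}\|_\xi\le\|Q_S^{-1}\|_\xi\le\|\tX\|_2\,\|\tX_S^{-1}\|_\xi .
\end{equation}
By Lemma~\ref{lem:conc}, $\|\tX\|_2\le4$ with probability at least $1-e^{-m/2}$. So Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for $Q$ as well, with adjusted constants.

\subsection{Almost All Matrices}

\begin{corollary}\label{cor:haar}
Let $Q\in\R^{n\times m}$ be uniformly distributed among the matrices with orthonormal rows, and let $n'=\min(n,m-n)\ge1$.
\begin{enumerate}
\item With probability at least $1-Ce^{-c\sqrt{n'}}$, some set $S$ satisfies $\|Q_S^{-1}\|_2^2\le Cm$.
\item If $2n\le m\le\alpha n$ for a fixed $\alpha$, then with probability tending to $1$,
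\[
\min_S\|Q_S^{-1}\|_2^2=\Theta(m)\qquad\text{and}\qquad\min_S\|Q_S^{-1}\|_\F^2=\Theta(m\sqrt n).
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For $X=0$ and $\sigma=1$, the normalized matrix is uniformly distributed. If $m\ge2n$, the upper bounds follow from Corollary~\ref{cor:main} and \eqref{eq:orth}. The lower bounds follow from Theorem~\ref{thm:lower} and \eqref{eq:orth}, because $s_{\min}(\tX)\ge1/6$ with probability at least $1-e^{-m/128}$.

If $m<2n$, complete $Q$ to a Haar orthogonal matrix by adding rows $Q'\in\R^{n'\times m}$. By the CS decomposition, $Q_S$ and $Q'_{[m]\setminus S}$ have the same smallest singular value. Apply the first case to $Q'$.
\end{proof}

\subsection{Low-stretch Bases}
Suppose that the rows of $Q$ are an orthonormal basis for the row space of the weighted incidence matrix of a connected graph. Avron and Boutsidis~\cite{AB13} showed that $\|Q_S^{-1}\|_\F^2$ is then the total stretch of the spanning tree $S$. They asked how this notion extends to other matrices.

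For a general $Q$, call $\|Q_S^{-1}\|_\F^2/m$ the average stretch of the basis $S$. For graphs, $O(\log n)$ is attainable~\cite{Ha26}. For a uniformly random $Q$ with $2n\le m=O(n)$, Corollary~\ref{cor:haar} shows that the optimum is $\Theta(\sqrt n)$, while volume sampling has expected average stretch $\Theta(n)$. By Corollary~\ref{cor:main}, $O(\sqrt n)$ is attainable for every matrix with $m\ge2n$ after a perturbation of fixed size.

\subsection{Column-Based Low-Rank Approximation}
Let $F\in\R^{d\times m}$ have best rank $n$ approximation $F_n$. Let the rows of $Q$ be an orthonormal basis for the span of its top $n$ right singular vectors. We recall the standard bound
\begin{equation}\label{eq:css}
\|F-F_SF_S^\dagger F\|_2\le\|Q_S^{-1}\|_2\,\|F-F_n\|_2 .
\end{equation}
To verify it, let $\Pi=(I_m)_S\,Q_S^{-1}Q$. This is a projector with $Q(I-\Pi)=0$ and $\|I-\Pi\|_2=\|\Pi\|_2=\|Q_S^{-1}\|_2$. The columns of $F\Pi$ lie in the range of $F_S$, and $F(I-\Pi)=(F-F_n)(I-\Pi)$.

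Now suppose that $m\ge2n$ and that the dominant right singular subspace of $F$ is the row space of a matrix drawn from \eqref{eq:model}. With the probability given in Corollary~\ref{cor:main}, some $n$ columns achieve error $O(\sqrt m/\sigma^3)\,\|F-F_n\|_2$, whatever the singular values of $F$ are. The factor given by \eqref{eq:classical} is $\sqrt{n(m-n)+1}$.

\section{Open Problems and Future Directions}
Four questions remain. First, can the perturbation be removed? Even a worst-case bound $m^{2-\varepsilon}$ is unknown. Second, does Conjecture~\ref{conj} hold with constant $1$ for almost all matrices? Third, can $\sigma^{-6}$ in Corollary~\ref{cor:main} be replaced by $\sigma^{-2}$, which would match Theorem~\ref{thm:lower}? Finally, can a polynomial-time algorithm improve \eqref{eq:classical} by a power of $n$ on random inputs? By Theorem~\ref{thm:lower}, such an algorithm would have to choose its candidates adaptively.

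\end{document}
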